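\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\KL}{D_{\rm KL}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\SX}{\mathcal S_{\X,\mu}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cn}[1]{\|#1\|_{\star}}

\title{The adapted Sinkhorn algorithm and the time horizon}
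\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adapted Sinkhorn algorithm solves entropic causal and bicausal optimal transport problems between time series of length $N$. For costs of oscillation at most $\Delta$, Eckstein and Pammer proved linear convergence with a contraction factor whose distance to one is doubly exponentially small in $N$. We determine how the rate depends on $N$. For the bicausal problem it does not depend on $N$ at all: the dual gap after $n$ projections is at most $C(\Delta)\tanh(\Delta/2)^{2n}$, and the base is optimal. For the causal problem there are two regimes. If $\Delta$ is small, the rate is again uniform in $N$. If $\Delta$ is large, the worst-case contraction factor is $1-e^{-\Theta(N\Delta)}$, so that no uniform linear rate exists. Finally, for both problems we prove a bound of order $1/n$ whose constant is polynomial in $\Delta$ and independent of $N$.
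\end{abstract}

\section{Introduction}
Adapted optimal transport compares the laws of two time series through couplings which respect the flow of information, as is needed in optimal stopping, hedging and multistage optimization; see \cite{BBBE,BBLZ}. Eckstein and Pammer \cite{EP} extended Sinkhorn's algorithm to the entropic versions of these problems and proved that it converges linearly for bounded costs. Their guarantee deteriorates very quickly with the number $N$ of time steps. This paper examines how much of that deterioration is real. The answer is different for the bicausal and the causal problem.

\subsection{The adapted Sinkhorn algorithm}
Let $\mu,\nu$ be the laws of two time series of length $N$, let $P=\mu\otimes\nu$, and consider
\begin{equation}\label{eq:problem}\tag{Entropic-AOT}
E_\bullet=\inf_{\pi\in\Pi_\bullet(\mu,\nu)}\int c\,d\pi+\KL(\pi,P),
\end{equation}
where $\bullet\in\{c,bc\}$ stands for causal or bicausal couplings. Throughout, $\osc c:=\sup c-\inf c\le\Delta$. A regularization parameter $\varepsilon$ is covered by passing to $c/\varepsilon$. The algorithm writes $\Pi_\bullet(\mu,\nu)=\Q_1\cap\Q_2$ and projects alternately onto $\Q_1$ and $\Q_2$ in relative entropy. If $\pi^n$ is the result of $n$ projections and $\pi^*$ is the optimizer, the error of the dual value equals
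\[
\Gamma_n:=\KL(\pi^*,\pi^n).
\]
We denote by $r_\bullet(N,\Delta)$ the supremum of $\limsup_n\Gamma_n^{1/n}$ over all spaces, marginals and costs with horizon $N$ and $\osc c\le\Delta$.

\subsection{Known rates}
For $N=1$, each step contracts Hilbert's projective metric by Birkhoff's coefficient $\tanh(\Delta/2)$, see \cite{Birkhoff,FL,CGP}. The asymptotic rate of a given instance is governed by the second singular value of the optimal coupling \cite{Knight}, and the dual gap is $O(\Delta^2/n)$, see \cite{DGK}.

For general $N$, \cite[Theorem 6.11]{EP} follows the strong convexity method of Carlier \cite{Carlier}. It gives the factor $1-\exp(-8C_N\|c\|_\infty)$ for each pair of projections, where $C_N$ grows exponentially in $N$. Eckstein and Lakhal \cite{EL} extended this method to general linear constraints and identified the role of the angle between the constraint spaces. Peyr\'e \cite{Peyre} proved general $O(1/n)$ bounds in finite dimension. The constants in both works involve uniform bounds on the log-densities or dual iterates. In adapted problems these are sums of $N$ terms, and our arguments have to avoid such bounds. Related algorithms are studied in \cite{PW,Calo}. The cost of a single iteration, which we do not address, can be reduced for Markovian data \cite{EK}.

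\subsection{The bicausal problem}
We show in Theorem \ref{thm:bicausal} and Corollary \ref{cor:sharp} that, for every $N$,
\[
\Gamma_n\le C(\Delta)\tanh(\Delta/2)^{2n}\qquad\text{and}\qquad r_{bc}(N,\Delta)=\tanh(\Delta/2)^2 .
\]
Neither the base nor the constant depends on $N$. More precisely, $\tanh(\Delta/2)$ may be replaced by any positive bound on the maximal correlations of the one-step optimizers. Hence the algorithm, although it works on all time steps at once, is asymptotically as fast as the classical algorithm on the worst problem in the backward induction. Proposition \ref{prop:sub} adds the bound $\Gamma_n\le1024\,\Delta(1+\Delta)^2/n$.

Errors travel backwards in time through the value functions, and they do so only at second order. To sum them without losing a factor $N$, we use a norm of BMO type (cf.\ \cite{Kazamaki}) and the fact that the value functions stay in an interval of length $\Delta$.

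\subsection{The causal problem}
It is natural to expect the same statement for the causal problem, but it is false. Theorems \ref{thm:causal} and \ref{thm:lower} give, for every $N$,
\begin{align*}
r_c(N,\Delta)&\le\sqrt{3}/2&&\text{if }\Delta\le1/3,\\
\tfrac12e^{-2N\Delta}\le1-r_c(N,\Delta)&\le e^{-N\Delta/48}&&\text{if }\Delta\ge180.
\end{align*}
The first inequality in the second line holds for all $\Delta$. Thus the doubly exponential dependence on $N$ in \cite{EP} can be replaced by a single exponential, and for large $\Delta$ nothing better is true. The slow examples live on $\{0,1\}^N$ and use the standard initialization. Slow convergence can only set in once the gap is small, because we also prove $\Gamma_n\le384(1+\Delta)^2/n$ for all $N$. We do not determine the value of $\Delta$ separating the two regimes, nor the best constant in the exponent.

\subsection{Structure of the paper}
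Section \ref{sec:setting} fixes the setting. Sections \ref{sec:bicausal} and \ref{sec:causal} prove the rates for the bicausal and the causal algorithm, and Section \ref{sec:lower} proves the lower bounds. Some elementary inequalities are collected in Appendix \ref{app}.

\section{Setting, notation and preliminary results}\label{sec:setting}
\subsection{Notational conventions}
Let $\X=\X_1\times\dots\times\X_N$ and $\Y=\Y_1\times\dots\times\Y_N$ be products of Polish spaces with coordinate processes $X$ and $Y$, and write $x_{1:t}=(x_1,\dots,x_t)$. For probability measures $\mu$ on $\X$ and $\nu$ on $\Y$ we fix Borel versions $\mu_t=\mu_t^{x_{1:t-1}}$ and $\nu_t=\nu_t^{y_{1:t-1}}$ of the transition kernels. The cost $c$ is Borel with $\osc c\le\Delta$, where $\Delta>0$. Adding a constant changes neither $\pi^n$ nor $\pi^*$, so we assume $0\le c\le\Delta$. We put
\[
\lambda_\Delta:=\tanh(\Delta/2).
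\]
The maximal correlation of a coupling $\rho$ of $p$ and $q$ is the supremum of $\int f(x)g(y)\,d\rho$ over centered unit vectors $f\in L^2(p)$, $g\in L^2(q)$, with the value $0$ if there are none.

\subsection{Iterates and dual gap}
Let $\Q_1$ be the set of laws on $\X\times\Y$ under which, for each $t$, the conditional law of $X_t$ given $(X_{1:t-1},Y_{1:t-1})$ is $\mu_t$. These are the causal measures with first marginal $\mu$. Let $\mathcal H_1=\SX$ be the space of functions
\[
a+\sum_{t=1}^N\varphi_t(x_{1:t},y_{1:t-1}),\qquad a\in\R,\quad \varphi_t\text{ bounded Borel},\quad\int\varphi_t\,d\mu_t=0 .
\]
In the bicausal case, $\Q_2$ and $\mathcal H_2$ are defined in the same way with the roles of $X$ and $Y$ exchanged. In the causal case, $\Q_2$ consists of all laws with second marginal $\nu$, and $\mathcal H_2$ of all bounded Borel functions of $y$. In both cases $\Pi_\bullet(\mu,\nu)=\Q_1\cap\Q_2$, and $\int s\,d\pi=\int s\,dP$ for $s\in\mathcal H_i$ and $\pi\in\Q_i$.

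Set $\pi^0\propto e^{-c}P$, and let $\pi^n$ minimize $\KL(\cdot,\pi^{n-1})$ over $\Q_1$ for odd $n$ and over $\Q_2$ for even $n$. Our $\pi^{2k}$ is $\pi^{(k)}$ in \cite[Definition 6.1]{EP}. If $\pi'\in\Q_i$ and $\log(d\pi'/d\gamma)\in\mathcal H_i$, then
\begin{equation}\label{eq:pyth}
\KL(\pi,\gamma)=\KL(\pi,\pi')+\KL(\pi',\gamma)\qquad\text{for all }\pi\in\Q_i,
\end{equation}
so $\pi'$ is the projection of $\gamma$ onto $\Q_i$. All iterates will be identified in this way. In particular, $d\pi^n/dP=\exp(s^n-c)$ with $s^n\in\mathcal H_1+\mathcal H_2$.

We use one result from \cite[Lemmas 6.7 and 6.8]{EP}: for bounded Borel $c$, there is $s^*\in\mathcal H_1+\mathcal H_2$ such that $\exp(s^*-c)P$ belongs to $\Pi_\bullet(\mu,\nu)$. Any measure with these two properties is the unique optimizer $\pi^*$, since the objective in \eqref{eq:problem} equals $\KL(\pi,\pi^*)+\int s^*dP$ on $\Pi_\bullet(\mu,\nu)$. It follows that
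\begin{equation}\label{eq:gap}
\Gamma_n=E_\bullet-\int s^n\,dP,\qquad\Gamma_{n-1}-\Gamma_n=\KL(\pi^n,\pi^{n-1}).
\end{equation}
So $\Gamma_{2k}$ is the dual gap estimated in \cite[Theorem 6.11]{EP}.

\section{The bicausal problem}\label{sec:bicausal}
\subsection{The iteration at a single node}
For probability measures $p,q$ and a Borel function $V(x,y)$ with values in $[0,\Delta]$, let
\[
T_Vg(x):=-\log\int e^{g(y)-V(x,y)}\,q(dy).
\]
The following facts are classical (cf.\ \cite{Birkhoff,FL,CGP}).

\begin{lemma}[One-step problems]\label{lem:onestep}
\begin{itemize}
\item[(i)] For bounded $g,g'$ we have $\osc T_Vg\le\Delta$ and $\osc(T_Vg-T_Vg')\le\lambda_\Delta\osc(g-g')$.
\item[(ii)] There are bounded centered functions $f,g$ and $v\in[0,\Delta]$ such that $\rho=e^{f+g+v-V}\,p\otimes q$ is a coupling of $p$ and $q$. They can be chosen to depend measurably on $(p,q,V)$.
\item[(iii)] The maximal correlation of $\rho$ is at most $\lambda_\Delta$.
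\end{itemize}
\end{lemma}
\begin{proof}
The first bound is clear. Let $K_x\propto e^{g-V(x,\cdot)}q$. Since $\osc\log(dK_x/dK_{x'})\le2\Delta$, Lemma \ref{lem:elem}(iv) shows that $x\mapsto\int h\,dK_x$ has oscillation at most $\lambda_\Delta\osc h$. The negative of this function is the derivative of $T_V$ at $g$ in direction $h$, and (i) follows by integration.

By (i) and its symmetric version, the classical Sinkhorn map is a contraction on bounded functions modulo constants. Its centered iterates converge uniformly, which gives $f,g,v$ and their measurability. Moreover,
\[
0\le\int V d\rho+\KL(\rho,p\otimes q)=v=\int V\,d(p\otimes q)-\KL(p\otimes q,\rho)\le\Delta.
\]

Let $K:L^2(q)\to L^2(p)$ be the conditional expectation under $\rho$. By the first paragraph, $K$ and $K^*$ contract oscillations by $\lambda_\Delta$. For a bounded centered unit vector $h$, the spectral theorem and Jensen's inequality give $\|Kh\|^{2m}\le\langle h,(K^*K)^mh\rangle\le\lambda_\Delta^{2m}\osc h$. Letting $m\to\infty$ proves (iii).
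\end{proof}

A \emph{node} at time $t$ is a history $z=(x_{1:t-1},y_{1:t-1})$. At this node we write $p=\mu_t$ and $q=\nu_t$. We work with functions $f_t(z,x_t)$ and $g_t(z,y_t)$, centered under $p$ and $q$, and with values $v_t(z,x_t,y_t)$. The argument $z$ is suppressed, so $v_{t-1}$ is a constant at the node.

Set $v_N^*=c$ and define $f^*_t,g^*_t,v^*_{t-1}$ backwards in time by Lemma \ref{lem:onestep}(ii) with $V=v_t^*$. For the iterates, set $g_t^0=0$ and $v_N^n=c$. For odd $n$, define backwards in time
\begin{equation}\label{eq:nodeiter}
g^n_t=g_t^{n-1},\qquad f_t^n+v_{t-1}^n=T_{v_t^n}\,g_t^n,\qquad\int f_t^n\,dp=0.
\end{equation}
For even $n$, exchange the roles of $(f,p)$ and $(g,q)$. Let
\[
\rho_t^n:=\exp(f_t^n+g_t^n+v^n_{t-1}-v^n_t)\,p\otimes q,\qquad e^n_t:=v_t^*-v_t^n,
\]
and define $\rho_t^*$ in the same way. The kernel $\rho^n_t$ has first marginal $p$ for odd $n$ and second marginal $q$ for even $n$.

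\begin{lemma}\label{lem:nodes}
Let $n\ge1$. The concatenations of the kernels $\rho_t^n$ and $\rho_t^*$ are $\pi^n$ and $\pi^*$. We have $0\le v_t^n\le v_t^*\le\Delta$, and $f_t^n,g_t^n,f_t^*,g_t^*$ are bounded by $\Delta$ in absolute value. Further, $\Gamma_n=e_0^n$ and
\begin{equation}\label{eq:erec}
e_{t-1}^n=\KL(\rho_t^*,\rho_t^n)+\int e^n_t\,d\rho_t^*.
\end{equation}
\end{lemma}
\begin{proof}
The concatenation of the $\rho^n_t$ has density $\exp(v_0^n+\sum_t(f_t^n+g_t^n)-c)$ with respect to $P$. Induction and \eqref{eq:pyth} identify it as $\pi^n$. The concatenation of the $\rho^*_t$ is bicausal and has a density of the same form, so it is $\pi^*$. Thus $\Gamma_n=e_0^n$ by \eqref{eq:gap}. Integrating $\log(d\rho_t^*/d\rho_t^n)$ against $\rho^*_t$ gives \eqref{eq:erec}, and hence $e_t^n\ge0$. Similarly, for $n\ge2$,
\[
v^n_{t-1}-v^{n-1}_{t-1}=\KL(\rho_t^n,\rho_t^{n-1})+\int(v_t^n-v_t^{n-1})\,d\rho_t^n.
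\]
So $v_t^n$ increases in $n$, and $v_t^1\ge0$ because $g_t^0=0$. The bounds on the potentials follow from Lemma \ref{lem:onestep}(i).
\end{proof}

\subsection{A sublinear bound}
Let $\bar e_n:=\max_t\sup e_t^n$. As in \cite{DGK}, we bound the square of the gap by the progress of one step. The new point is to do this with a constant that does not depend on $N$.

\begin{proposition}\label{prop:sub}
For all $N$ and $n\ge1$ we have $\Gamma_n\le\bar e_n\le1024\,\Delta(1+\Delta)^2/n$.
\end{proposition}
\begin{proof}
The recursion below a given node is the recursion for a problem with shorter horizon and cost in $[0,\Delta]$. It therefore suffices to bound $\Gamma_n=e_0^n$. Let $n\ge2$. We treat odd $n$, the even case being symmetric. Write $\E$ for the expectation under $\pi^n$, and let $q'$ be the second marginal of $\rho:=\rho_t^n$. Since $\rho_t^{n-1}$ has second marginal $q$, the chain rule and data processing give
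\begin{equation}\label{eq:decr}
\delta:=\Gamma_{n-1}-\Gamma_n=\E\sum_t\KL(\rho_t^n,\rho_t^{n-1})\ge\E\sum_t\KL(q',q).
\end{equation}
We compare $\rho$ with two kernels $\tilde\rho$:
\begin{align*}
\text{(A)}&&\tilde\rho&=\rho_t^*,&\varphi&=f_t^n-f_t^*,&h&=g_t^n-g_t^*,&e_t&=e_t^n;\\
\text{(B)}&&\tilde\rho&=p\otimes q,&\varphi&=f_t^n,&h&=g_t^n,&e_t&=\Delta-v_t^n.
\end{align*}
In both cases $\varphi,h$ are centered and bounded by $2\Delta$, we have $0\le e_t\le\Delta$, and
\[
r:=\log\frac{d\rho}{d\tilde\rho}=\varphi+h+e_t-e_{t-1}.
\]
Let $I$ be the larger of the two values of $\E\sum_t|\int h\,dq'|$. Integrating $r$ against $\rho$ yields
\begin{equation}\label{eq:klid}
\KL(\rho,\tilde\rho)=\int h\,dq'+\int e_t\,d\rho-e_{t-1}.
\end{equation}
We sum over $t$ and take expectations. In case (A) we have $e_N=0$, so
\begin{equation}\label{eq:I}
\Gamma_n+\KL(\pi^n,\pi^*)\le I,\qquad\text{and in case (B)}\qquad\KL(\pi^n,P)\le I+\Delta.
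\end{equation}
Since $|r|\le5\Delta$, Lemma \ref{lem:elem}(i) gives $\E\sum_t\int r^2d\rho\le(2+5\Delta)(I+\Delta)$ in both cases. Also, by \eqref{eq:klid},
\begin{align*}
\int(e_t-e_{t-1})^2d\rho&=\int e_t^2\,d\rho-e_{t-1}^2+2e_{t-1}\Big(e_{t-1}-\int e_t\,d\rho\Big)\\
&\le\int e_t^2\,d\rho-e_{t-1}^2+2\Delta\Big|\int h\,dq'\Big|,
\end{align*}
and the expected sum of the right-hand side is at most $\Delta^2+2\Delta I$. Now $\varphi$ and $h$ are orthogonal under $p\otimes q$. By Lemma \ref{lem:elem}(ii),
\[
\int h^2dq\le\int(\varphi+h)^2d(p\otimes q)\le4\int r^2d\rho+4\int(e_t-e_{t-1})^2d\rho+32\Delta^2\KL(\rho,p\otimes q).
\]
With $b:=64(1+\Delta)^2$, these estimates combine to $\E\sum_t\int h^2dq\le\frac b2(I+\Delta)$.

For $0<\tau\le1/b$, Lemma \ref{lem:elem}(iii) gives $|\int h\,dq'|\le\KL(q',q)/\tau+\tau\int h^2dq$. Together with \eqref{eq:decr} this shows $I\le\delta/\tau+\frac{b\tau}2(I+\Delta)$, and therefore
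\[
\Gamma_n\le I\le2\delta/\tau+b\tau\Delta.
\]
If $\Gamma_n>0$, the choice $\tau=\Gamma_n/(2b\Delta)$ is admissible and gives $\delta\ge\Gamma_n^2/(8b\Delta)$. As $\Gamma_1\le\Delta$, we conclude by Lemma \ref{lem:seq}.
\end{proof}

\subsection{Linear convergence uniformly in the horizon}
Let $\lambda_*$ be the supremum over all nodes of the maximal correlation of $\rho_t^*$. By Lemma \ref{lem:onestep}(iii), $\lambda_*\le\lambda_\Delta$. For a bounded function $s=(s_t)$ of the nodes, define
\[
\cn{s}^2:=\sup_{t,z}\ \E_{\pi^*}\Big[\sum_{i\ge t}s_i^2\,\Big|\,z\Big].
\]
Conditioning on $z$ always refers to the concatenation of the kernels from $z$ onwards. By Minkowski's inequality, $\cn\cdot$ is a norm.

\begin{lemma}\label{lem:transfer}
We have $\E_P\sum_ts_t^2\le8e^{2\Delta}\cn s^2$.
\end{lemma}
\begin{proof}
Let $m:=\sup_{t,z}\E_P[\sum_{i\ge t}s_i^2\mid z]<\infty$ and $a:=4e^{2\Delta}$. We may assume $\cn s>0$. Fix a node $z$ at time $t$. The event $F=\{\sum_{i\ge t}s_i^2>a\cn s^2\}$ satisfies $\pi^*(F\mid z)\le1/a$. The relative entropy of $P(\cdot\mid z)$ with respect to $\pi^*(\cdot\mid z)$ is $\E_P[c\mid z]-v_{t-1}^*(z)\le\Delta$. By data processing, $P(F\mid z)\le(\Delta+\log2)/\log a=1/2$. Split the sum just before the first term which makes it exceed $a\cn s^2$. This time is determined by the current node, so $m\le a\cn s^2+m/2$.
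\end{proof}

\begin{theorem}[Linear convergence, bicausal case]\label{thm:bicausal}
Let $\lambda\in(0,1)$ with $\lambda\ge\lambda_*$, for instance $\lambda=\tanh(\Delta/2)$. There is a constant $C$ depending only on $\Delta$ and $\lambda$ such that, for all $N$ and $n\ge1$,
\begin{gather*}
\Gamma_n+\Big\|\sum_t(f_t^n-f_t^*)\Big\|_{L^2(P)}^2+\Big\|\sum_t(g_t^n-g_t^*)\Big\|_{L^2(P)}^2\le C\lambda^{2n},\\
\max_t\big(\|f_t^n-f_t^*\|_\infty+\|g_t^n-g_t^*\|_\infty\big)\le C\tanh(\Delta/2)^n.
\end{gather*}
\end{theorem}
\begin{proof}
Until the last paragraph, $C$ denotes constants depending only on $\Delta$. At each node let $u^n=f_t^n-f_t^*$ for odd $n$ and $u^n=g_t^n-g_t^*$ for even $n$. Let $s_n$ be the norm of $u^n$ in $L^2(p)$, respectively $L^2(q)$, and let $\sigma_n$ be the standard deviation of $e_t^n$ under $\rho_t^*$. Put
\[
d_n:=\sup_{t,z}\osc u^n\le2\Delta,\qquad S_n:=\cn{s_n}.
\]
The nodewise estimates below are written for odd $n$. Those for even $n$ are symmetric.

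\emph{Step 1: a priori bounds.} Replacing $v_t^*$ by $v_t^n$ changes the transform in \eqref{eq:nodeiter} by a function with values in $[-\bar e_n,0]$. So Lemma \ref{lem:onestep}(i) gives
\begin{equation}\label{eq:d}
d_n\le\lambda_\Delta d_{n-1}+\bar e_n.
\end{equation}
By \eqref{eq:erec}, $\bar e_n=\cn{\KL(\rho^*,\rho^n)^{1/2}}^2$ and
\[
\sigma_n^2\le\int(e_t^n-e^n_{t-1})^2d\rho_t^*=\int(e_t^n)^2d\rho_t^*-(e_{t-1}^n)^2+2e_{t-1}^n\KL(\rho_t^*,\rho_t^n).
\]
Summing along paths and using $e_N^n=0$, we obtain
\begin{equation}\label{eq:sigma}
\cn{\sigma_n}\le\sqrt2\,\bar e_n.
\end{equation}
Next, we have
\begin{equation}\label{eq:ratio}
\log\frac{d\rho_t^n}{d\rho_t^*}=u^n+u^{n-1}+e_t^n-e_{t-1}^n.
\end{equation}
Since $\rho_t^*\ge e^{-3\Delta}p\otimes q$, Lemma \ref{lem:elem}(i) yields
\[
s_n^2\le\Var_{p\otimes q}(u^n+u^{n-1})\le e^{3\Delta}\Var_{\rho_t^*}(u^n+u^{n-1})\le C\big(\KL(\rho_t^*,\rho_t^n)+\sigma_n^2\big).
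\]
Hence $S_n^2\le C\bar e_n$. With Proposition \ref{prop:sub} and \eqref{eq:d}, this shows
\begin{equation}\label{eq:apriori}
\bar e_n+d_n+S_n^2\le C/n.
\end{equation}

\emph{Step 2: linearization.} Let $w:=u^{n-1}+e_t^n-\int e_t^n\,d\rho_t^*$. Then
\[
|w|\le\omega_n:=d_{n-1}+\bar e_n\le3\Delta,\qquad\|w\|_{L^2(\rho_t^*)}\le s_{n-1}+\sigma_n.
\]
Let $K_x$ be the conditional law of $y_t$ given $x_t=x$ under $\rho_t^*$, and set
\[
b(x):=\log\int e^w\,dK_x-\int w\,dK_x,\qquad\text{so that}\qquad0\le b(x)\le C\int w^2\,dK_x.
\]
Both $\rho_t^n$ and $\rho_t^*$ have first marginal $p$. Therefore \eqref{eq:ratio} equals $w-\log\int e^wdK_x$, and $u^n$ is the centered version of $-\int w\,dK_x-b(x)$. As $\|b\|_{L^2(p)}\le C\omega_n\|w\|_{L^2(\rho^*_t)}$, we find
\begin{align*}
s_n&\le\lambda_*s_{n-1}+\sigma_n+C\omega_n(s_{n-1}+\sigma_n),\\
\KL(\rho_t^*,\rho_t^n)&=\int b\,dp\le C(s_{n-1}+\sigma_n)^2.
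\end{align*}
Taking norms and using \eqref{eq:sigma}, we get
\[
S_n\le(\lambda_*+C\omega_n)S_{n-1}+C\bar e_n,\qquad\bar e_n\le C(S_{n-1}^2+\bar e_n^2).
\]
By \eqref{eq:apriori}, the term $C\bar e_n^2$ can be absorbed for $n\ge n_0(\Delta)$. For such $n$,
\begin{equation}\label{eq:closed}
\bar e_n\le CS_{n-1}^2,\qquad S_n\le\big(\lambda_*+C(d_{n-1}+S_{n-1})\big)S_{n-1}.
\end{equation}

\emph{Step 3: conclusion.} Let $\gamma=(1+\lambda_\Delta)/2$. By \eqref{eq:apriori}, the factor in \eqref{eq:closed} is at most $\gamma$ from some index $n_1(\Delta)$ on. Thus $S_n+\bar e_n\le C\gamma^n$, and then $d_n\le C\gamma^n$ by \eqref{eq:d}. Returning to \eqref{eq:closed}, we have $S_n\le\lambda(1+C\gamma^n/\lambda)S_{n-1}$ for $n\ge n_0$.

The product of the factors $1+C\gamma^n/\lambda$ converges. Hence $S_n\le C'\lambda^n$ and $\bar e_n\le C'\lambda^{2n}$, where $C'$ depends only on $\Delta$ and $\lambda$. The summands in each $L^2(P)$ norm of the statement are martingale differences under $P$, so Lemma \ref{lem:transfer} completes the proof of the first claim. For the second claim, take $\lambda=\lambda_\Delta$ and insert $\bar e_n\le C'\lambda_\Delta^{2n}$ into \eqref{eq:d}.
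\end{proof}

\section{The causal problem}\label{sec:causal}
The causal problem does not split into one-step problems, because the second marginal is a constraint on whole paths. We work with the potential for this constraint instead.

\subsection{The causal step}
For a bounded Borel function $g$ on $\Y$, let $\theta\propto e^g\nu$ be the tilted probability measure, with transition kernels $\theta_t$. Define backwards in time
\begin{equation}\label{eq:UA}
U_N=c,\qquad A_t=-\log\int e^{-U_t}\,d\theta_t,\qquad U_{t-1}=\int A_t\,d\mu_t,\qquad\ell_t=e^{A_t-U_t}.
\end{equation}
All $A_t$ and $U_t$ take values in $[0,\Delta]$. Let $\pi^g\in\Q_1$ be the law under which $X_t$ is drawn from $\mu_t$ and then $Y_t$ from $\ell_t\theta_t$, and let $\nu^g$ be its second marginal. Then
\begin{equation}\label{eq:L}
L:=\frac{d\pi^g}{d(\mu\otimes\theta)}=\prod_t\ell_t=\exp\Big(U_0+\sum_t(A_t-U_{t-1})-c\Big)\in[e^{-N\Delta},e^{N\Delta}].
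\end{equation}
Thus $d\pi^g/dP=\exp(f^g+g-c)$ with $f^g\in\SX$. Expanding $\KL(\pi,\pi^g)\ge0$ shows
\begin{equation}\label{eq:Lambda}
\Lambda(g):=-\int f^g\,dP=\max_{\pi\in\Q_1}\int(g-c)\,d\pi-\KL(\pi,P).
\end{equation}
By \eqref{eq:pyth}, the iterates are $\pi^{2k+1}=\pi^{g_k}$ and $\pi^{2k+2}=(d\nu/d\nu^{g_k})\,\pi^{g_k}$, where
\[
g_0=0,\qquad g_{k+1}=\Phi(g_k),\qquad\Phi(g):=g+\log\frac{d\nu}{d\nu^g}.
\]
Likewise $\pi^*=\pi^{g^*}$ for a bounded $g^*$ with $\nu^{g^*}=\nu$. With the concave functional $J(g):=\int g\,d\nu-\Lambda(g)$, the identities \eqref{eq:gap} become
\begin{equation}\label{eq:Jgap}
\Gamma_{2k+1}=J(g^*)-J(g_k),\qquad\Gamma_{2k+1}-\Gamma_{2k+2}=\KL(\nu,\nu^{g_k}).
\end{equation}
Note that $\Gamma_1\le\Delta$, since $J(0)=U_0\ge0$ and $E_c\le\int c\,dP$.

Let $\pr_g$ be the orthogonal projection in $L^2(\pi^g)$ onto the closure of $\SX$. By \eqref{eq:UA}, $f^g$ depends smoothly on $g$ in the supremum norm, and its derivative $\dot f$ in a bounded direction $h$ lies in $\SX$. For $\varphi\in\SX$, the integral $\int\varphi\,d\pi^g$ does not depend on $g$. Hence $\dot f+h$ is orthogonal to $\SX$, that is, $\dot f=-\pr_gh$. Consequently, at $s=0$,
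\begin{equation}\label{eq:deriv}
\begin{gathered}
\frac d{ds}\log\frac{d\pi^{g+sh}}{dP}=h-\pr_gh,\qquad\frac d{ds}\Lambda(g+sh)=\int h\,d\nu^g,\\
\frac{d^2}{ds^2}\Lambda(g+sh)=\|h-\pr_gh\|_{L^2(\pi^g)}^2.
\end{gathered}
\end{equation}
Let $\beta(g)$ be the supremum of $\|\pr_gh\|^2_{L^2(\pi^g)}$ over centered unit vectors $h\in L^2(\nu^g)$, or $0$ if there are none. Equivalently, $\beta(g)$ is the supremum of the squared correlations under $\pi^g$ between functions of $Y$ and elements of $\SX$. This is the squared cosine of an angle as in \cite{EL}, but taken under $\pi^g$.

In the next two proofs, $\E$ and $\|\cdot\|$ refer to $\pi^g$, and $\mathcal G_t=\sigma(X_{1:t},Y_{1:t-1})$.

\begin{lemma}[Angle]\label{lem:angle}
For every bounded $g$,
\[
\beta(g)\le\beta_{N,\Delta}:=\min\big\{1-e^{-2N\Delta},\ 16e^\Delta(e^{\Delta/2}-1)^2\big\}.
\]
\end{lemma}
\begin{proof}
Let $h=h(Y)$ be bounded and $\varphi\in\SX$. Since $\int\varphi(x,y)\,\mu(dx)$ does not depend on $y$, two applications of \eqref{eq:L} give
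\[
\|h-\varphi\|^2\ge e^{-N\Delta}\int(h-\varphi)^2\,d(\mu\otimes\theta)\ge e^{-N\Delta}\Var_\theta(h)\ge e^{-2N\Delta}\Var_{\nu^g}(h).
\]
This is the first bound.

For the second, let $k_t:=\int(\ell_t-1)^2d\theta_t$ and $F(u):=2\cosh(u-\Delta/2)$. We have $\E[e^{U_t}\mid\mathcal G_t]=e^{A_t}$ and $\E[e^{-U_t}\mid\mathcal G_t]=e^{-A_t}(1+k_t)$, so
\[
\E[F(U_t)\mid\mathcal G_t]\ge F(A_t)+e^{-\Delta/2}k_t.
\]
By convexity, the step from $U_t$ to $A_{t+1}$ does not decrease the conditional expectation of $F$. Therefore
\begin{equation}\label{eq:carl}
\E\Big[\sum_{i\ge t}k_i\,\Big|\,\mathcal G_t\Big]\le e^{\Delta/2}\big(2\cosh(\Delta/2)-2\big)=(e^{\Delta/2}-1)^2=:K.
\end{equation}
Let $h$ and $\varphi$ be centered, and put
\[
h_t:=\E[h\mid Y_{1:t}]-\E[h\mid Y_{1:t-1}],\qquad Z_t:=\E[\varphi\mid\mathcal G_t]-\E[\varphi\mid Y_{1:t-1}].
\]
As $\pi^g\in\Q_1$, we have $\E[\varphi\mid X_{1:t},Y_{1:t}]=\E[\varphi\mid\mathcal G_t]$, and hence $\E[h_t\varphi]=\E[h_tZ_t]$. Moreover, $\E[Z_t\mid Y_{1:t-1}]=0$, while $\int h_t\,d\theta_t$ depends only on $Y_{1:t-1}$. Using Cauchy--Schwarz and $\ell_t\ge e^{-\Delta}$, we get
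\[
\E[h\varphi]=\sum_t\E\Big[Z_t\int h_t(\ell_t-1)\,d\theta_t\Big]\le e^{\Delta/2}\|h\|\Big(\E\sum_tZ_t^2k_t\Big)^{1/2}.
\]
Write $\max_{i\le t}Z_i^2$ as the sum of its increments, which are nonnegative and adapted to $(\mathcal G_t)$. Then \eqref{eq:carl} gives $\E\sum_tZ_t^2k_t\le K\,\E\max_tZ_t^2$. Finally, $Z$ is the difference of two martingales, each in its own filtration. Doob's inequality yields $\E\max_tZ_t^2\le16\|\varphi\|^2$, and the claim follows.
\end{proof}

\begin{lemma}[Exponential moments]\label{lem:moment}
The function $w^g:=\log(d\nu^g/d\theta)$ satisfies
\[
\int\exp\Big(\frac{|w^g|}{1+2\Delta}\Big)\,d\nu^g\le3.
\]
\end{lemma}
\begin{proof}
Let $s=1/(1+2\Delta)$ and $\psi(u)=1+u/\Delta$. On $[0,\Delta]$ we have $s\psi\le\psi'$, so $\chi(u):=e^{-su}\psi(u)$ is increasing and concave there. Since $\E[U_t\mid\mathcal G_t]=A_t-\KL(\ell_t\theta_t,\theta_t)\le A_t$, Jensen's inequality gives
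\[
\E[\ell_t^s\psi(U_t)\mid\mathcal G_t]=e^{sA_t}\E[\chi(U_t)\mid\mathcal G_t]\le\psi(A_t).
\]
As $\psi$ is affine, $\psi(U_t)\prod_{i\le t}\ell_i^s$ is a supermartingale, and thus $\E L^s\le\psi(U_0)\le2$. By convexity of $x^{1+s}$, this implies $\int e^{sw^g}d\nu^g\le2$. On the other hand, $\int e^{-sw^g}d\nu^g\le(\int e^{-w^g}d\nu^g)^s=1$.
\end{proof}

\subsection{Convergence rates}
The next lemma turns the angle bound into a global inequality. The idea of comparing the value function with the entropy of the marginal comes from the mirror descent view of the classical algorithm \cite{Leger,AKL}.

\begin{lemma}\label{lem:PL}
For every bounded $g$ we have $(1-\beta_{N,\Delta})\big(J(g^*)-J(g)\big)\le\KL(\nu,\nu^g)$.
\end{lemma}
\begin{proof}
Write $\kappa=1-\beta_{N,\Delta}$. By \eqref{eq:Lambda}, $J$ is continuous for the norm of $L^\infty(\nu)$. It thus suffices to bound $J(g+h)-J(g)$ for $h=\sum_{i=1}^m\eta_i\1_{B_i}$, where $(B_i)$ is a Borel partition with $\bar w_i:=\nu(B_i)>0$.

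Fix the partition and let $\psi(\eta):=\Lambda(g+h)-\Lambda(g)$. This function is smooth, and $\psi(\eta+a\1)=\psi(\eta)+a$. By \eqref{eq:deriv} and Lemma \ref{lem:angle}, its gradient $w(\eta)=(\nu^{g+h}(B_i))_i$ lies in the open simplex, and
\[
\nabla^2\psi(\eta)\ge\kappa\big(\diag w(\eta)-w(\eta)w(\eta)^\top\big).
\]
Testing \eqref{eq:Lambda} with product measures shows that $\psi(\eta)-\log\sum_i\bar w_ie^{\eta_i}$ is bounded below. So for $w$ in the open simplex, $\psi^*(w)=\sup_\eta\langle\eta,w\rangle-\psi(\eta)$ is attained, uniquely modulo constants. Hence $\psi^*$ is smooth there, and its Hessian on $\{\sum_i\xi_i=0\}$ is the inverse of $\nabla^2\psi$ on $\R^m/\R\1$.

The inverse of $\diag w-ww^\top$ in this sense is the form $\sum_i\xi_i^2/w_i$, which is the Hessian of $\KL(\cdot,w(0))$. Both $\psi^*$ and $\KL(\cdot,w(0))$ vanish to first order at $w(0)$. Integrating along segments gives $\kappa\psi^*\le\KL(\cdot,w(0))$. Therefore
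\[
\kappa\big(J(g+h)-J(g)\big)\le\kappa\psi^*(\bar w)\le\KL(\bar w,w(0))\le\KL(\nu,\nu^g).\qedhere
\]
\end{proof}

\begin{theorem}[Convergence rates, causal case]\label{thm:causal}
For all $N$ and $n\ge1$,
\[
\Gamma_n\le\Delta\,\beta_{N,\Delta}^{\lfloor n/2\rfloor}\qquad\text{and}\qquad\Gamma_n\le\frac{384(1+\Delta)^2}n.
\]
Here $\beta_{N,\Delta}\le1-e^{-2N\Delta}$ always holds, and $\beta_{N,\Delta}\le3/4$ for all $N$ if $\Delta\le1/3$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:PL} and \eqref{eq:Jgap} give $\Gamma_{2k+2}\le\beta_{N,\Delta}\Gamma_{2k+1}$. Since $\Gamma_n$ is nonincreasing, the first bound follows.

For the second bound we combine exponential moments with an entropy inequality, in the spirit of \cite{GN}. Let $n=2k+1\ge3$, $g=g_k$ and $\delta=\Gamma_{n-1}-\Gamma_{n+1}$. As $\pi^{n-1}$ has second marginal $\nu$, we obtain from \eqref{eq:gap} and \eqref{eq:Jgap} that
\[
\KL(\nu^g,\nu)+\KL(\nu,\nu^g)\le\delta.
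\]
Up to a constant, $g^*-g=w^g-w^{g^*}+\log(d\nu/d\nu^g)$. By concavity of $J$,
\[
\Gamma_n\le\int(g^*-g)\,d(\nu-\nu^g)\le\int w^g\,d(\nu-\nu^g)+\int w^{g^*}d(\nu^g-\nu)+\delta.
\]
We apply Lemmas \ref{lem:moment} and \ref{lem:elem}(iii), with reference measure $\nu^g$ in the first integral and $\nu=\nu^{g^*}$ in the second. For $0<\tau\le1$ this gives
\[
\Gamma_n\le(1+2\Delta)(\delta/\tau+4\tau)+\delta\le2(1+\Delta)(\delta/\tau+4\tau).
\]
Choosing $\tau=\Gamma_n/(16(1+\Delta))$ when $\Gamma_n>0$, we find $\delta\ge\Gamma_{n+1}^2/(64(1+\Delta)^2)$. Lemma \ref{lem:seq} yields $\Gamma_{2k}\le128(1+\Delta)^2/k$. The claim follows from monotonicity and $\Gamma_1\le\Delta$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
\subsection{From angles to slow convergence}
The initial potential $g_0=0$ could miss the slowest mode of the iteration. We use the classical Koenigs function to show that an arbitrarily small change of the cost rules this out.

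\begin{lemma}\label{lem:koenigs}
Consider a causal problem on finite spaces, where $\nu$ has full support and $\beta:=\beta(g^*)>0$. There are functions $g_0$ on $\Y$ of arbitrarily small norm such that the algorithm for the cost $c-g_0$ satisfies $\liminf_n\Gamma_n^{1/n}\ge\beta$.
\end{lemma}
\begin{proof}
Changing the cost to $c-g_0$ leaves $\pi^*$ unchanged and amounts to starting the iteration of $\Phi$ at $g_0$. Regard $\Phi$ as a real-analytic map on the space $H$ of functions modulo constants, identified with the centered subspace of $L^2(\nu)$. By \eqref{eq:deriv} and Lemma \ref{lem:angle}, $J$ has negative definite Hessian on $H$. By Lemma \ref{lem:PL}, $J(\Phi^kg)\to J(g^*)$, and so $\Phi^kg\to g^*$ for every $g\in H$.

Again by \eqref{eq:deriv}, $D\Phi(g^*)h=\E_{\pi^*}[\pr_{g^*}h\mid Y]$. This operator is symmetric and positive semidefinite with norm $\beta<1$. Let $v$ be a unit eigenvector for $\beta$, and choose $\beta'\in(\beta,\sqrt\beta)$. On a small complex ball around $g^*$, the map $\Phi$ is holomorphic and $\|\Phi g-g^*\|\le\beta'\|g-g^*\|$. There, the functions $\Psi_k(g):=\beta^{-k}\langle\Phi^kg-g^*,v\rangle$ satisfy
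\[
|\Psi_{k+1}(g)-\Psi_k(g)|\le C(\beta'^2/\beta)^k\|g-g^*\|^2.
\]
They converge uniformly to a holomorphic function $\Psi(g)=\langle g-g^*,v\rangle+O(\|g-g^*\|^2)$.

Every point of $H$ has a neighborhood which some $\Phi^m$ maps into this ball, and $\Psi_{k+m}=\beta^{-m}\Psi_k\circ\Phi^m$. Hence $\Psi=\lim_k\Psi_k$ exists and is real-analytic on all of $H$. It is not identically zero, so $\Psi(g_0)\ne0$ for some arbitrarily small $g_0$. For such $g_0$ there are $a,a'>0$ with
\[
\Gamma_{2k+1}=J(g^*)-J(\Phi^kg_0)\ge a\|\Phi^kg_0-g^*\|^2\ge a'\beta^{2k}
\]
for large $k$. Monotonicity takes care of even indices.
\end{proof}

\begin{corollary}\label{cor:sharp}
For all $N$ and $\Delta$ we have $r_{bc}(N,\Delta)=\tanh(\Delta/2)^2$.
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{thm:bicausal}. For the lower bound, let $\X_1=\Y_1=\{0,1\}$ carry the uniform distribution and let all later spaces be singletons. Then the causal and bicausal algorithms coincide. For $0<\Delta'<\Delta$ and $c=\Delta'\1_{x_1\ne y_1}$, the optimizer is proportional to $e^{-c}P$, so $\beta(g^*)=\tanh(\Delta'/2)^2$. Apply Lemma \ref{lem:koenigs} and let $\Delta'\uparrow\Delta$.
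\end{proof}

\subsection{A slow causal example}
We need an optimizer under which some martingale driven by $X$ is almost a function of $Y$. The construction can be read as a guessing game, in which an observer of $Y$ maintains a guess of the martingale. While the guess is wrong, each step of $X$ either removes the error or multiplies it by $B$, and $Y$ is tilted to raise alarms which make the observer correct the guess. These corrections outweigh the growth of the error. The difficulty is that each tilt moves the value process $U$ of \eqref{eq:UA}, which has to stay in an interval of length $\Delta$ for all $N$. We therefore tilt only when the value is at the center of that interval.

\begin{theorem}[No uniform linear rate in the causal case]\label{thm:lower}
Let $\Delta\ge180$ and $N\ge1$. There are probability measures $\mu,\nu$ on $\{0,1\}^N$ and a cost with oscillation at most $\Delta$ for which the causal algorithm satisfies
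\[
\liminf_{n\to\infty}\Gamma_n^{1/n}\ge1-e^{-N\Delta/48}.
\]
\end{theorem}
\begin{proof}
Put $B=e^{\Delta/24}$, $r=B^3$, $p=r^{-2}$ and $R=\Delta/2$, so that $\log(1/p)=R/2$. Let $\mu$ and $\theta$ be the laws of i.i.d.\ Bernoulli variables with parameters $1/B$ and $p$, respectively. For $u\in(-R,R)$ define
\[
m(u):=1-\frac{|u|}R,\qquad u':=\sgn(u)\,R\big(1-\min\{1,Bm(u)/2\}\big),\qquad u'':=\frac{Bu-u'}{B-1}.
\]
The point $u'$ lies between $0$ and $u$, and $m$ is affine on each half-line. Hence
\begin{equation}\label{eq:split}
\tfrac1Bu'+\big(1-\tfrac1B\big)u''=u,\qquad m(u')=\min\{1,Bm(u)/2\},\qquad m(u'')\ge m(u)/2.
\end{equation}

\emph{Step 1: the coupling.} We define a law $\pi$ together with a value $U_t\in(-R,R)$, a counter $j_t\in\{1,2,\dots\}$ and an indicator $W_t\in\{0,1\}$ of a wrong guess. Start from $U_0=0$, $j_0=1$ and $W_0=1$. At time $t$ proceed as follows.
\begin{enumerate}
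\item Draw $X_t$ from $\mu_t$ and set $W_t'=W_{t-1}X_t$. If $W_{t-1}=0$, let $A_t=U_{t-1}$. If $W_{t-1}=1$, let $A_t=(U_{t-1})'$ when $X_t=1$, and $A_t=(U_{t-1})''$ when $X_t=0$.
\item Call the step \emph{active} if $W_t'=1$ and $A_t=0$. Draw $Y_t=1$ with probability $1-p$ if the step is active, and with probability $p$ otherwise. Let $\ell_t$ be the density of this law with respect to $\theta_t$, evaluated at $Y_t$, and set $U_t=A_t-\log\ell_t$.
\item If $Y_t=0$, let $j_t=j_{t-1}+1$. If $Y_t=1$, let $j_t=\max\{j_{t-1}-1,1\}$. A \emph{switch} occurs if $Y_t=1$ and $j_{t-1}=1$. Set $W_t=1-W_t'$ at a switch and $W_t=W_t'$ otherwise.
\end{enumerate}
In an active step we have $|U_t|\le\log(1/p)$, so $m(U_t)\ge1/2$. In any other step $U_t=A_t$. Thus $U_t$ stays in $(-R,R)$.

Let $c:=U_N$, which is a function of $(X,Y)$ with $\osc c<\Delta$. Let $\nu$ be the law of $Y$ under $\pi$, which has full support. By \eqref{eq:split}, $\int A_t\,d\mu_t=U_{t-1}$, so the identities in \eqref{eq:L} hold for $\pi$. Therefore $\pi\in\Pi_c(\mu,\nu)$ has density $\exp(f^*+g^*-c)$ with respect to $\mu\otimes\nu$, where $f^*\in\SX$ and $g^*=\log(d\theta/d\nu)$. This shows $\pi=\pi^*$.

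\emph{Step 2: the guess is rarely wrong.} Define
\[
F_t:=m(U_t)^{-5}\times\begin{cases}r^{\,j_t-1}&\text{if }W_t=1,\\ r^{-j_t}&\text{if }W_t=0.\end{cases}
\]
Let $F_t'$ be the same expression evaluated at $(A_t,j_{t-1},W_t')$. In passing from $F'_t$ to $F_t$, the second factor is multiplied by $1/r$ if $Y_t=W_t'$ and by $r$ otherwise. This includes the case of a switch. Since $(1-p)/r+pr\le2/r$, the conditional expectation of $F_t/F_t'$ given $(X_{1:t},Y_{1:t-1})$ is at most
\[
2/r\ \text{ if }W'_t=0,\qquad64/r\ \text{ if the step is active},\qquad r\ \text{ otherwise}.
\]
If $W_{t-1}=0$, then $F_t'=F_{t-1}$, and $F_t/F_{t-1}$ has conditional expectation at most $2/r$. If $W_{t-1}=1$, then \eqref{eq:split} gives the following contributions to this conditional expectation.
\begin{itemize}
\item On $\{X_t=0\}$ we have $F_t'/F_{t-1}\le32\,r^{1-2j_{t-1}}\le32/r$. The contribution is at most $64/r^2\le8/r$.
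\item If $Bm(U_{t-1})\ge2$, then on $\{X_t=1\}$ the step is active and $F_t'\le F_{t-1}$. The contribution is at most $64/(Br)\le32/r$.
\item If $Bm(U_{t-1})<2$, then on $\{X_t=1\}$ we have $F_t'/F_{t-1}=(2/B)^5$. The contribution is at most $32r/B^6=32/r$.
\end{itemize}
Only one of the last two cases occurs. Thus $\E F_t\le(40/r)\,\E F_{t-1}$. As $F_0=1$ and $F_N\ge W_N$, we obtain
\begin{equation}\label{eq:wrong}
\pi(W_N=1)\le(40/B^3)^N.
\end{equation}

\emph{Step 3: the martingale.} Let $G_0=0$ and $H_0=1$, and put
\[
(G_t,H_t):=\begin{cases}(G_{t-1}+BH_{t-1},\,-BH_{t-1})&\text{at a switch},\\(G_{t-1},\,BH_{t-1})&\text{otherwise}.\end{cases}
\]
The counter depends only on $Y$, so $G_t$ and $H_t$ are functions of $Y_{1:t}$, and $|H_t|=B^t$. Let $M_t:=G_t+H_tW_t$. Whether or not a switch occurs, $M_t=G_{t-1}+BH_{t-1}W_t'$. Hence
\[
M_t-M_{t-1}=H_{t-1}W_{t-1}(BX_t-1),
\]
and so $M_N\in\SX$. We have $\Var M_N\ge\Var M_1=B-1\ge1$, whereas \eqref{eq:wrong} gives
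\[
\E\Var(M_N\mid Y)\le\E(M_N-G_N)^2=B^{2N}\pi(W_N=1)\le(40/B)^N.
\]
The squared correlation of $M_N$ and $\E[M_N\mid Y]$ is therefore at least $1-(40/B)^N$. Since $\Delta\ge48\log40$, we conclude that $\beta(g^*)\ge1-e^{-N\Delta/48}$. Finally, apply Lemma \ref{lem:koenigs} with $g_0$ so small that $\osc(c-g_0)\le\Delta$.
\end{proof}

\begin{remark}
Under a bicausal optimizer, the increments of elements of $\mathcal H_1$ and $\mathcal H_2$ at different times are orthogonal. The angle between the two spaces is then determined by the single nodes. Under a causal optimizer, $Y_t$ can carry information about $X_{1:t-1}$ beyond that contained in $Y_{1:t-1}$. The example accumulates this information over time.
\end{remark}

\appendix
\section{Elementary inequalities}\label{app}
Part (iii) below is of the type studied in \cite{BV}, and part (iv) underlies Birkhoff's theorem \cite{Birkhoff}.

\begin{lemma}\label{lem:elem}
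Let $\alpha,\gamma$ be equivalent probability measures, $r=\log(d\alpha/d\gamma)$, and let $F$ be bounded.
\begin{itemize}
\item[(i)] If $|r|\le b$, then $\int r^2d\alpha\le(2+b)\KL(\alpha,\gamma)$.
\item[(ii)] $\int F^2d\gamma\le2\int F^2d\alpha+2\|F\|_\infty^2\KL(\alpha,\gamma)$.
\item[(iii)] For $\tau>0$, the inequality $|\int F\,d(\alpha-\gamma)|\le\KL(\alpha,\gamma)/\tau+a\tau$ holds with $a=\int F^2d\gamma$ if $\tau\|F\|_\infty\le1$. It holds with $a=2$ if $\tau\le1$ and $\int e^{|F|}d\gamma\le3$.
\item[(iv)] If $\osc r\le2\Delta$, then $|\int F\,d(\alpha-\gamma)|\le\tanh(\Delta/2)\osc F$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), use $\KL(\alpha,\gamma)=\int(r-1+e^{-r})\,d\alpha$ and $r^2\le(2+r^+)(r-1+e^{-r})$. For (ii), the triangle inequality gives $\|F\|_{L^2(\gamma)}\le\|F\|_{L^2(\alpha)}+\|F\|_\infty\|e^{r/2}-1\|_{L^2(\gamma)}$, and the square of the last norm is at most $\KL(\alpha,\gamma)$.

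For (iii), the variational formula for relative entropy and $\log x\le x-1$ yield
\[
\tau\int F\,d(\alpha-\gamma)\le\KL(\alpha,\gamma)+\int(e^{\tau F}-1-\tau F)\,d\gamma.
\]
The integrand is at most $\tau^2F^2$ in the first case and at most $\tau^2(e^{|F|}-1)$ in the second. The same applies to $-F$.

In (iv), $e^r$ has mean one under $\gamma$ and takes values in $[a,ae^{2\Delta}]$ for some $a\in[e^{-2\Delta},1]$. By convexity,
\[
\int(e^r-1)^+d\gamma\le\frac{(1-a)(ae^{2\Delta}-1)}{a(e^{2\Delta}-1)}.
\]
The right-hand side is largest at $a=e^{-\Delta}$, where it equals $\tanh(\Delta/2)$.
\end{proof}

\begin{lemma}\label{lem:seq}
Let $A>0$, and let $a_k\ge0$ satisfy $a_1\le A$ and $a_{k-1}-a_k\ge a_k^2/A$ for $k\ge2$. Then $a_k\le2A/k$.
\end{lemma}
\begin{proof}
As long as $a_k>0$, we have $1/a_k-1/a_{k-1}\ge1/(A+a_k)\ge1/(2A)$.
\end{proof}

\end{document}
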